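\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\reg}{reg}

\title[Sharp bounds for categories with shift functors]{Sharp bounds for the inductive machinery of categories with shift functors}
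\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Li developed an inductive machinery for categories with a generic shift functor, working over a Noetherian ring and under a finite presentation hypothesis. We show that this hypothesis always holds, extend the machinery to arbitrary commutative rings, and determine how long its recursive step can run. For a module generated in degrees $\leqslant d$ and related in degrees $\leqslant r$, with $r>d$ large enough to account for the relations of the category, the answer is $2^d(r-d+1)-1$. The same number governs regularity and polynomial growth. In particular, such an $\OI$-module has Castelnuovo-Mumford regularity at most $2^d(r-d+1)-2$. This replaces a doubly exponential bound, and it is attained for all $0\leqslant d<r$ over every nonzero commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

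\subsection{Motivation}

Many results on $\FI$-modules, beginning with their Noetherianity \cite{CEFN}, are proved by induction using the shift functor. In \cite{GL1}, Gan and Li turned this method into a formal machinery for any category with a \emph{generic shift functor} $S$. They work over a Noetherian ring and assume that $S$ sends each representable module to a finitely presented one. The machinery depends on the termination of a certain chain of submodules. This is deduced from Noetherianity, so no estimate results. In \cite[Remark 4.1]{GL1} they ask for a quantitative version valid over general rings.

For the category $\OI$ of finite totally ordered sets and increasing injections, they later extended the machinery to arbitrary commutative rings and proved
\begin{equation}\label{old}
\reg(V)\leqslant 2^{2^{\gd(V)}}\max\{\gd(V),\hd_1(V)\}
\end{equation}
for nonzero $V$. They obtained the same bound for the onset of polynomial growth \cite[Theorems 2, 4, 5]{GL3}. This settled a problem of G\"unt\"urk\"un and Snowden \cite[\S 1.4.2]{GS}, but left open whether \eqref{old} can be substantially improved. To our knowledge it has remained the best bound. For $\FI$, by contrast, Church and Ellenberg \cite{CE} proved a linear one.

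In this paper we remove the finite presentation hypothesis from the main theorems of \cite{GL1}, and make the machinery effective over any commutative ring. The resulting bounds are singly exponential, and they are exactly attained by $\OI$-modules.

\subsection{Notation and terminologies}

Fix a nonzero commutative ring $k$. Let $\C$ be a $k$-linear category with object set $\N=\{0,1,2,\ldots\}$ such that $\C(s,t)=0$ for $s>t$. We call $\C$ \emph{locally finite} if each $\C(s,t)$ is a finitely generated $k$-module. Unlike \cite{GL1}, we assume this only where stated.

A \emph{$\C$-module} is a $k$-linear functor $V$ from $\C$ to $k$-modules. Its value in \emph{degree} $n$ is written $V_n$. Direct sums of the modules $M(s)=\C(s,-)$ are called \emph{free}. Put $\m=\bigoplus_{s<t}\C(s,t)$, and let $H_i$ be the left derived functors of $H_0(V)=V/\m V$. With $\sup\emptyset=-1$, set
\[
\hd_i(V)=\sup\{n\mid H_i(V)_n\neq0\},\quad \gd(V)=\hd_0(V),\quad \reg(V)=\sup_{i\geqslant0}\,(\hd_i(V)-i).
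\]
We say that $V$ is \emph{presented in finite degrees} if $\gd(V)$ and $\hd_1(V)$ are finite. The class of such modules is denoted by $\PP$.

\subsection{Generic shift functor}

Let $\iota:\C\to\C$ be a faithful $k$-linear functor with $\iota(s)=s+1$, and put $SV=V\circ\iota$. Following \cite{GL1}, $S$ is a \emph{generic shift functor} if there is a natural transformation $\mu:\mathrm{Id}\to S$ such that each $\mu_{M(s)}$ is injective, with cokernel generated in degrees $\leqslant s-1$. \emph{We fix such $S$ and $\mu$ throughout.} The kernel and cokernel of $\mu_V$ are denoted by $KV$ and $DV$.

The basic example is the linearization of $\OI$, whose objects we take to be the sets $[n]=\{1,\ldots,n\}$. Here the self-embedding, written $\sigma$, adjoins a new least element, and $\mu$ is induced by the maps $i\mapsto i+1$.

\subsection{The inductive machinery}

Let $\X$ be a class of $\C$-modules, and let (P) be a property enjoyed by the zero module. The conditions of \cite{GL1} are the following, all modules being taken in $\X$.
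\begin{itemize}
\item[\textbf{(C1)}] If $SV$ has (P), then so does $V$.
\item[\textbf{(C2)}] If $KV=0$ and $DV$ has (P), then so does $V$.
\item[\textbf{(C3)}] An extension of two modules with (P) has (P).
\end{itemize}
The induction runs along the chain $0=U^0\subseteq U^1\subseteq\cdots\subseteq V$ defined by $U^{n+1}/U^n=K(V/U^n)$. A bound for its length has to take the relations of $\C$ itself into account, and we do so as follows.

\begin{definition}
A pair of integers $0\leqslant d<r$ is \emph{admissible} if
\[
\hd_1(SM(s))<s+r-d\qquad\text{for } 0\leqslant s\leqslant d.
\]
A module $V$ has \emph{type $(d,r)$} if $(d,r)$ is admissible, $\gd(V)\leqslant d$, and $\hd_1(V)\leqslant r$. We put
\[
T(d,r)=2^d(r-d+1)-1.
\]
\end{definition}

If $S$ preserves projective modules, as it does for $\FI_G$ and $\OI_G$, then every pair $0\leqslant d<r$ is admissible. If $\reg(SM(s))\leqslant s$ for all $s$, then every pair with $r\geqslant d+2$ is admissible. If all $SM(s)$ lie in $\PP$, then every module in $\PP$ has some type.

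\subsection{Main results}

Our first theorem removes the hypothesis on $SM(s)$ from \cite[Theorems 1.5 and 1.8]{GL1}.

\begin{theorem}[Noetherianity]\label{noeth}
Let $k$ be Noetherian and $\C$ locally finite. Then every finitely generated $\C$-module is Noetherian, and every $SM(s)$ is finitely presented. Consequently, all finitely generated modules have (P) if and only if (C1)--(C3) hold for the class of finitely generated modules.
\end{theorem}

The remaining theorems make no finiteness assumption on $k$ or $\C$.

\begin{theorem}[Inductive machinery]\label{main}
\leavevmode
\begin{enumerate}
\item If $V$ has type $(d,r)$, then $U^n=U^{T(d,r)}$ for all $n\geqslant T(d,r)$.
\item Suppose that $SM(s)\in\PP$ for all $s$. Then $\PP$ is closed under kernels, cokernels, extensions and $S$. All modules in $\PP$ have (P) if and only if (C1)--(C3) hold for $\PP$.
\end{enumerate}
\end{theorem}

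The hypothesis in (2) is clearly necessary for $\PP$ to be closed under $S$. Over every non-Noetherian ring it can fail; see Example \ref{nonnoeth}.

Next we make \cite[Corollary 1.11]{GL1} explicit, and free it from Noetherianity.

\begin{theorem}[Regularity]\label{regthm}
Suppose that $\reg(SM(s))\leqslant s$ for all $s$. If $V$ has type $(d,r)$, then
\[
\reg(V)\leqslant T(d,r)-1=2^d(r-d+1)-2.
\]
\end{theorem}

A single module shows that these bounds, and the one in Corollary \ref{growth} below, cannot be lowered.

\begin{theorem}[Optimality]\label{sharp}
Let $0\leqslant d<r$ and $T=T(d,r)$. There is a finitely presented $\OI$-module $V$ of type $(d,r)$ such that:
\begin{enumerate}
\item $U^{T-1}\neq U^T$;
\item $\hd_i(V)=i+T-1$ for every $i\geqslant2$;
\item if $k$ is a field, then $\dim V_n$ differs from the Hilbert polynomial of $V$ at $n=T-1$.
\end{enumerate}
\end{theorem}

\subsection{Applications}

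\subsubsection{Polynomial growth}
The following result sharpens \cite[Corollary 1.13]{GL1} and \cite[Theorem 5]{GL3}.

\begin{corollary}\label{growth}
Let $k$ be a field, $\C$ locally finite, and $V$ a finitely generated module of type $(d,r)$. Then $\dim V_n$ agrees with a polynomial of degree at most $d$ for all $n\geqslant T(d,r)$.
\end{corollary}

\subsubsection{$\OI_G$-modules}
Let $G$ be a finite group. A morphism $[s]\to[t]$ of $\OI_G$ is an increasing injection together with a map $[s]\to G$; see \cite{GL1}. For these categories the restriction $d<r$ loses nothing.

\begin{corollary}\label{oig}
Let $V$ be an $\OI_G$-module presented in finite degrees, with $r=\hd_1(V)\geqslant1$. Put $d=\min\{\gd(V),r-1\}$. Then
\[
\hd_i(V)\leqslant i+2^d(r-d+1)-2\qquad\text{for all } i\geqslant1.
\]
For each $G$ and each $0\leqslant d<r$, some module attains this bound for all $i\geqslant2$.
\end{corollary}

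\subsubsection{Products}
For modules over $\OI^m$ or $\FI^m$, the invariants $\hd_i$ and $\reg$ are defined using total degree. A bound for $\OI^m$ was requested in \cite[Question III]{GL2}. For $\FI^m$, Gan and Ta \cite{GT} gave a recursively defined bound, which already for $m=3$ grows like a tower of exponentials of height $d$.

\begin{corollary}\label{products}
Let $0\leqslant d<r$, and let $V$ be a module over $\OI^m$ or $\FI^m$ with $\gd(V)\leqslant d$ and $\hd_1(V)\leqslant r$. Then $\reg(V)\leqslant 2^d\,m\,(r-d+1)$.
\end{corollary}

\subsection{The method}

We first show that a generic shift functor determines a functor $\OI\to\C$. It satisfies a linear form of property (F) of Sam and Snowden \cite{SS}, and it reduces our problems to $\OI$. We then enlarge $\OI$ to a linear category $\B$, which also has morphisms lowering the degree. This category acts on every $\OI$-module of type $(d,r)$, and the bounds can be read off from its representable modules.

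Several ingredients have classical models. The doubling thresholds defining $\B$ are those of the Ehrenfeucht--Fra\"iss\'e game on linear orders \cite[Chapter 3]{Lib}. Morphisms of $\B$ are built by the usual filling argument for simplicial groups \cite[\S 8.2]{Wei}. The comparison of regularities in Section \ref{cm} is an analogue of an inequality of Avramov and Eisenbud \cite{AE}. The extremal module imitates the midpoint recursion of Savitch \cite{Sav}, and uses the concatenation product of \cite{GS}.

\subsection{Further problems}

Theorem \ref{regthm} keeps the hypothesis $\reg(SM(s))\leqslant s$ of \cite{GL1}; we do not know whether Koszulity of $\C$ would suffice. Our bounds are optimal for $\OI_G$, and hence for the class of all categories considered. An individual category such as $\FI$ may satisfy much better ones. We do not claim that Corollary \ref{products} is sharp.

\section{Preliminaries}

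All complexes are chain complexes in nonnegative homological degrees, and $h_i$ denotes their ordinary homology. For a complex $X$ of $\C$-modules, choose a quasi-isomorphism $P\to X$ from a complex of free modules, and put $H_i(X)=h_i(P/\m P)$. If $X$ vanishes in degrees $<n$, then $P$ can be chosen to do so too, and therefore
\begin{equation}\label{bottom}
H_i(X)_n=h_i(X_n).
\end{equation}
For an exact sequence $0\to V'\to V\to V''\to0$, the long exact sequence gives
\begin{equation}\label{ses}
\begin{gathered}
\reg V\leqslant\max\{\reg V',\reg V''\},\qquad \reg V'\leqslant\max\{\reg V,\reg V''+1\},\\
\reg V''\leqslant\max\{\reg V,\reg V'-1\}.
\end{gathered}
\end{equation}
The hyperhomology spectral sequence gives the following.

\begin{lemma}\label{hyper}
Let $R\in\mathbb Z$. Suppose that, for each $q$, the $q$-th term of $X$ is zero or has regularity at most $R+q$. Then $H_i(X)_n=0$ whenever $n>R+i$.
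\end{lemma}

We now construct the functor from $\OI$.

\begin{lemma}\label{restriction}
There is a functor $\phi:\OI\to\C$ with $\phi([n])=n$ such that
\begin{equation}\label{span}
\C(s,t)=\sum_{\alpha\in\OI(s,t)}\phi(\alpha)\,\C(s,s)\qquad\text{for } s\leqslant t.
\end{equation}
Restriction along $\phi$ commutes with $S$, $\mu$, $K$, $D$ and $H_0$.
\end{lemma}

\begin{proof}
Let $\mu_s\in\C(s,s+1)$ be the image of the identity of $s$ under $\mu_{M(s)}$. By naturality, $\mu_V(v)=\mu_sv$ for $v\in V_s$. Since $\mu_{M(s)}$ is a homomorphism,
\begin{equation}\label{natural}
\mu_tf=\iota(f)\mu_s\qquad\text{for } f\in\C(s,t).
\end{equation}
Put $\delta^n_i=\iota^i(\mu_{n-i})\in\C(n,n+1)$ for $0\leqslant i\leqslant n$. For $0\leqslant i<j\leqslant n+1$, take $f=\delta^{n-i}_{j-i-1}$ in \eqref{natural} and apply $\iota^i$. This gives
\[
\delta^{n+1}_i\delta^n_{j-1}=\delta^{n+1}_j\delta^n_i.
\]
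These are the defining relations of $\OI$ on its standard generators, the maps $[n]\to[n+1]$ omitting $i+1$. So we obtain a functor $\phi$, and $\phi\sigma=\iota\phi$ holds on generators. Restriction therefore commutes with $S$ and $\mu$, hence with $K$ and $D$.

We prove \eqref{span} by induction on $t$, the case $t=s$ being trivial. We have $DM(0)=0$. For $s\geqslant1$, the module $DM(s)$ vanishes in degrees $<s-1$, so it is generated by $DM(s)_{s-1}=\C(s,s)$. Thus, for $t\geqslant s$,
\[
\C(s,t+1)=\mu_t\,\C(s,t)+\iota(\C(s-1,t))\,\C(s,s),
\]
where the second summand is absent if $s=0$. Applying the induction hypothesis to $\C(s,t)$ and $\C(s-1,t)$ gives \eqref{span} for $t+1$. Finally, \eqref{span} shows that $\m V$ is the same whether computed over $\C$ or over $\OI$.
\end{proof}

From now on every $\C$-module is also regarded as an $\OI$-module. Its invariants over $\OI$ are written $H_i^{\OI}$, $t_i$ (in place of $\hd_i$) and $\reg_{\OI}$. In particular $t_0=\gd$. The representable $\OI$-modules are written $F(s)$. One has $SF(s)\cong F(s)\oplus F(s-1)$ and $DF(s)\cong F(s-1)$, where $F(-1)=0$.

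For a complex $X$, let $LX$ be the mapping cone of $\mu_X:X\to SX$. Part (1) of the next lemma is the $\OI$ form of a long exact sequence known for $\FI$ \cite{Gan}. Part (3) is a case of \cite[Corollaries 5.3 and 5.6]{GL1}.

\begin{lemma}\label{cone}
Let $X$ be a complex of $\OI$-modules and $V$ an $\OI$-module.
\begin{enumerate}
\item $H_i^{\OI}(LX)_n\cong H_i^{\OI}(X)_{n+1}$.
\item $H_i^{\OI}(DV)_n\cong H_i^{\OI}(V)_{n+1}$ if $i=0$ or $KV=0$.
\item $\reg_{\OI}V\leqslant\reg_{\OI}SV+1$. If $KV=0$, then $\reg_{\OI}V\leqslant\reg_{\OI}DV+1$.
\item $H_i^{\OI}(V)_n$ is the $i$-th homology of the complex $(L^nV)_0$, whose $i$-th term is a direct sum of $\binom ni$ copies of $V_{n-i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both $H_0(DV)_n$ and $H_0(V)_{n+1}$ equal $V_{n+1}/\sum_{i=0}^n\delta_i^nV_n$. If $P\to X$ is a free resolution, then $LX\leftarrow LP\to DP$ are quasi-isomorphisms, and $DP$ is a complex of free modules. This proves (1). Part (2) follows, since $LV\simeq DV$ when $KV=0$.

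By (1), there is an exact sequence
\[
H_i^{\OI}(SV)_n\to H_i^{\OI}(V)_{n+1}\to H_{i-1}^{\OI}(V)_n.
\]
The first inequality in (3) follows by induction on $i$, and the second follows from (2). For (4), apply (1) $n$ times and use \eqref{bottom}.
\end{proof}

\begin{lemma}\label{relations}
For every $\C$-module $V$ we have $\hd_1(V)\leqslant t_1(V)$. If $V$ has type $(d,r)$, then $t_1(V)\leqslant r$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to W\to P\to V\to0$ with $P$ free over $\C$ and $\gd(P)=\gd(V)$. The kernel of $H_0(W)\to H_0(P)$ is $H_1(V)$, so
\[
H_1^{\OI}(P)\to H_1^{\OI}(V)\to H_1(V)\to0
\]
is exact. Hence
\begin{equation}\label{t1}
\hd_1(V)\leqslant t_1(V)\leqslant\sup\bigl(\{\hd_1(V)\}\cup\{t_1(M(s))\mid s\leqslant\gd(V)\}\bigr).
\end{equation}
Let $(d,r)$ be admissible and put $e=r-d\geqslant1$. It remains to show that $t_1(M(s))\leqslant s+e$ for $s\leqslant d$. We use induction on $s$. The exact sequence $0\to M(s)\to SM(s)\to DM(s)\to0$ gives
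\[
\hd_1(DM(s))\leqslant\max\{\hd_1(SM(s)),s\}\leqslant s+e-1.
\]
Since $\gd(DM(s))\leqslant s-1$, the induction hypothesis and \eqref{t1} give $t_1(DM(s))\leqslant s+e-1$. Now apply Lemma \ref{cone}(2) to $M(s)$.
\end{proof}

\section{An enlargement of $\OI$}\label{enlarge}

In this section all homological invariants are taken over $\OI$, and we omit it from the notation.

\subsection{Gaps}

We identify the basis $\OI(j,n)$ of $F(j)_n$ with the set of subsets $A=\{a_1<\cdots<a_j\}$ of $[n]$. The \emph{gap vector} $g(A)\in\N^{j+1}$ is defined by
\[
g_i(A)=a_{i+1}-a_i-1\quad(0\leqslant i\leqslant j),\qquad\text{where } a_0=0,\ a_{j+1}=n+1.
\]
Vectors are compared coordinatewise. Morphisms of $\OI$ can only increase gaps. So, for $\gamma\in\N^{j+1}$, the sets $A$ with $g(A)\geqslant\gamma$ span a submodule $P_\gamma\subseteq F(j)$. The least degree in which it is nonzero is
\[
\|\gamma\|=j+\gamma_0+\cdots+\gamma_j.
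\]

For $1\leqslant i\leqslant j$, put $\partial_iA=A\setminus\{a_i\}$. This defines homomorphisms $\partial_i:F(j)\to F(j-1)$ with $\partial_i\partial_l=\partial_{l-1}\partial_i$ for $i<l$. Let $\partial_i\gamma$ be obtained from $\gamma$ by replacing the two entries $\gamma_{i-1},\gamma_i$ with the single entry $\gamma_{i-1}+1+\gamma_i$. Then
\[
g(\partial_iA)=\partial_ig(A),\qquad \partial_iP_\gamma\subseteq P_{\partial_i\gamma},\qquad \|\partial_i\gamma\|=\|\gamma\|.
\]
For $0\leqslant l\leqslant j$, let $N^l_\gamma=P_\gamma\cap\ker\partial_1\cap\cdots\cap\ker\partial_l$. We write $N_\gamma=N_\gamma^j$.

\begin{lemma}\label{moore}
For $\gamma\in\N^{j+1}$ and $1\leqslant l\leqslant j$, the sequence
\[
0\to N^l_\gamma\to N^{l-1}_\gamma\xrightarrow{\ \partial_l\ }N^{l-1}_{\partial_l\gamma}\to0
\]
is exact, and it splits over $k$ in each degree.
\end{lemma}

\begin{proof}
The identities $\partial_i\partial_l=\partial_{l-1}\partial_i$ show that the second map is well defined. We construct a section of it in degree $n$. We may assume $c=n-\|\gamma\|\geqslant0$, as otherwise all terms vanish.

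Set $c_i=\sum_{p<i}(g_p(A)-\gamma_p)$. This identifies the basis of $(P_\gamma)_n$ with the set of integer sequences $0\leqslant c_1\leqslant\cdots\leqslant c_j\leqslant c$. Use the same coordinates for the vectors obtained from $\gamma$ by merging entries; the number $c$ does not change. Then $\partial_i$ deletes the $i$-th term of a sequence.

Let $\eta_l$ send $(c_1,\ldots,c_{j-1})$ to the sequence obtained by repeating $c_l$ if $l<j$, and by appending $c$ if $l=j$. Then $\partial_l\eta_l=\mathrm{id}$, and $\partial_i\eta_l=\eta_{l-1}\partial_i$ for $i<l$. So $\eta_l$ restricts to the required section.
\end{proof}

\begin{lemma}\label{regN}
For $\gamma\in\N^{j+1}$ we have $\reg P_\gamma\leqslant\|\gamma\|$ and $\reg N_\gamma\leqslant\|\gamma\|+j$.
\end{lemma}

\begin{proof}
We prove the first inequality by induction on $\|\gamma\|$, starting from $P_{(0)}=F(0)$. If $\gamma_0>0$, then $SP_\gamma\cong P_{(\gamma_0-1,\gamma_1,\ldots,\gamma_j)}$. If $\gamma_0=0$ and $j\geqslant1$, then $KP_\gamma=0$ and $DP_\gamma\cong P_{(\gamma_1,\ldots,\gamma_j)}$. In both cases Lemma \ref{cone}(3) completes the step.

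Lemma \ref{moore} and \eqref{ses} now give $\reg N^l_\gamma\leqslant\|\gamma\|+l$ by induction on $l$.
\end{proof}

Let $\mathcal K\subseteq\mathcal L$ be families of subsets of $[m]$, both closed under taking subsets. Suppose that vectors $\gamma(A)\in\N^{|A|+1}$ are given for $A\in\mathcal L$, and that
\begin{equation}\label{merge}
\partial_i\gamma(A)\leqslant\gamma(\partial_iA)\qquad\text{for } 1\leqslant i\leqslant|A|.
\end{equation}
A \emph{$\gamma$-system} of degree $n$ on $\mathcal K$ is a family of elements $u_A\in(P_{\gamma(A)})_n$, for $A\in\mathcal K$, such that $\partial_iu_A=u_{\partial_iA}$ for all $A$ and $i$.

\begin{lemma}\label{extend}
Every $\gamma$-system on $\mathcal K$ extends to a $\gamma$-system on $\mathcal L$.
\end{lemma}

\begin{proof}
It suffices to extend it to one minimal set $A\in\mathcal L\setminus\mathcal K$. Put $j=|A|$ and $v_i=u_{\partial_iA}$. By \eqref{merge}, $v_i\in P_{\partial_i\gamma(A)}$. Also $\partial_iv_l=\partial_{l-1}v_i$ for $i<l$.

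Starting from $w_0=0$, we find $w_l\in(P_{\gamma(A)})_n$ with $\partial_iw_l=v_i$ for all $i\leqslant l$. Given $w_{l-1}$, put $y=v_l-\partial_lw_{l-1}\in P_{\partial_l\gamma(A)}$. For $i<l$,
\[
\partial_iy=\partial_{l-1}(v_i-\partial_iw_{l-1})=0.
\]
By Lemma \ref{moore}, $y=\partial_lz$ for some $z\in N^{l-1}_{\gamma(A)}$. Take $w_l=w_{l-1}+z$, and finally $u_A=w_j$.
\end{proof}

\subsection{The category $\B$}

Fix $0\leqslant d<r$ and write $T=T(d,r)$. Define
\[
T_j=2^{d-j}(r-d+1)-1\qquad(0\leqslant j\leqslant d).
\]
Thus $T_0=T$, $T_{j-1}=2T_j+1$ and $T_d=r-d\geqslant1$. We shall use the inequalities
\begin{equation}\label{numbers}
r-j\leqslant T_j\leqslant T,\qquad r+d\leqslant T,\qquad 2j+(j+1)T_j\leqslant T+1.
\end{equation}
The first two follow from $T_{j-1}\geqslant T_j+2$. The last follows from $T+1=2^j(T_j+1)$, since $2^j\geqslant\max\{j+1,2j\}$.

\begin{definition}
Let $\B$ be the following $k$-linear category with object set $\N$. A morphism $f:m\to n$ is a tuple of $k$-linear maps $f_j:F(j)_m\to F(j)_n$, for $0\leqslant j\leqslant d$, such that:
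\begin{itemize}
\item $\partial_if_j=f_{j-1}\partial_i$ for $1\leqslant i\leqslant j$;
\item $f_j((P_\gamma)_m)\subseteq(P_\gamma)_n$ for every $\gamma\in\{0,\ldots,T_j\}^{j+1}$.
\end{itemize}
Composition is componentwise.
\end{definition}

The action of $\OI$ on the modules $F(j)$ gives a functor $k\OI\to\B$. Thus every $\B$-module is an $\OI$-module. Each $F(j)$ with $j\leqslant d$ is a $\B$-module, on which $f$ acts by $f_j$.

For $A\subseteq[m]$ with $|A|=j\leqslant d$, put $\bar g_i(A)=\min\{g_i(A),T_j\}$. The vectors $\bar g(A)$ satisfy \eqref{merge}, because $T_j\leqslant T_{j-1}$ and
\[
\min\{a,T_j\}+1+\min\{b,T_j\}\leqslant\min\{a+1+b,\,T_{j-1}\}.
\]
This inequality is the reason for doubling the thresholds. Setting $u_A=f_{|A|}(A)$ identifies $\B(m,n)$ with the module of $\bar g$-systems of degree $n$ on $\{A\subseteq[m]:|A|\leqslant d\}$. The identification is compatible with the action of $\OI$ in the variable $n$.

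\begin{lemma}\label{regB}
The $\OI$-module $B(m)=\B(m,-)$ is projective over $k$ in each degree, and
\[
\reg B(m)\leqslant\min\{T+1,\,m+d\}.
\]
\end{lemma}

\begin{proof}
Let $B^j\subseteq B(m)$ be the submodule of systems with $u_A=0$ whenever $|A|<j$. Then $B^0=B(m)$ and $B^{d+1}=0$. Recording the $u_A$ with $|A|=j$ gives an injective homomorphism
\[
B^j/B^{j+1}\longrightarrow\bigoplus_{A\subseteq[m],\ |A|=j}N_{\bar g(A)}.
\]
It is surjective by Lemma \ref{extend}. Each summand is degreewise projective by Lemma \ref{moore}, and has regularity at most $\|\bar g(A)\|+j$ by Lemma \ref{regN}. This number is at most $m+d$. It is also at most $2j+(j+1)T_j\leqslant T+1$.
\end{proof}

\begin{lemma}\label{full}
For $s\leqslant r$, the map $k\OI(s,n)\to\B(s,n)$ is surjective.
\end{lemma}

\begin{proof}
If $A\subseteq[s]$ has size $j\leqslant d$, then its gaps are at most $r-j\leqslant T_j$, so $\bar g(A)=g(A)$. Hence $f\in\B(s,n)$ is a $g$-system on the subsets of size at most $d$. By Lemma \ref{extend} it extends to a $g$-system $(u_A)$ on all subsets of $[s]$.

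Put $\theta=u_{[s]}\in F(s)_n=k\OI(s,n)$. For $A\subseteq[s]$, the element $\theta\cdot A$ is obtained from $\theta$ by applying the maps $\partial_i$ that delete the points outside $A$. So $\theta\cdot A=u_A$, and $\theta$ maps to $f$.
\end{proof}

We can now prove the bounds for $\OI$. For $a\geqslant0$, write $\mu^a:[s]\to[s+a]$ for the map $i\mapsto i+a$.

\begin{theorem}\label{oi}
Let $V$ be an $\OI$-module with $t_0(V)\leqslant d$ and $t_1(V)\leqslant r$. Then the action of $\OI$ on $V$ extends to $\B$. Moreover:
\begin{enumerate}
\item $\reg V\leqslant T-1$;
\item if $v\in V_s$ and $\mu^{T+1}v=0$, then $\mu^Tv=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $V=F/W$, where $F$ is a direct sum of modules $F(j)$ with $j\leqslant d$. Then $t_0(W)\leqslant\max\{d,t_1(V)\}\leqslant r$. So $W_m$ is spanned by the elements $\beta w$ with $w\in W_s$, $s\leqslant r$ and $\beta\in\OI(s,m)$. For $f\in\B(m,n)$, Lemma \ref{full} shows that $f\beta$ acts on $F$ as an element of $k\OI(s,n)$. Hence $f\beta w\in W_n$. Thus $W$ is a $\B$-submodule of $F$, and $V$ is a $\B$-module.

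(1) Every $\B$-module has a resolution by direct sums of the modules $B(m)$. By Lemmas \ref{hyper} and \ref{regB}, every $\B$-module therefore has regularity at most $T+1$. Choose an exact sequence of $\B$-modules
\[
0\to Z\to Q\to W\to0
\]
in which $Q$ is a direct sum of modules $B(s)$ with $s\leqslant r$. Then $\reg Q\leqslant r+d\leqslant T$ and $\reg Z\leqslant T+1$. By \eqref{ses}, $\reg W\leqslant T$. Applying \eqref{ses} again gives $\reg V\leqslant\max\{d,T-1\}=T-1$.

(2) Let $m=s+T+1$. For $A\subseteq\{T+2,\ldots,m\}$ with $|A|\leqslant d$, put
\[
u_A=\{a-1\mid a\in A\}\subseteq[m-1].
\]
The gap vectors of $u_A\subseteq[m-1]$ and $A\subseteq[m]$ differ only in their first entry. For $u_A$ that entry is at least $T\geqslant T_{|A|}$. So $u_A\in P_{\bar g(A)}$, and these elements form a $\bar g$-system. By Lemma \ref{extend} it extends to a morphism $f\in\B(m,m-1)$. By construction $f\mu^{T+1}=\mu^T$ in $\B(s,s+T)$, which proves the claim.
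\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{noeth}]
By \eqref{span} and local finiteness, each $M(s)$ is finitely generated over $\OI$. Hence so is every finitely generated $\C$-module. Finitely generated $\OI$-modules over a Noetherian ring are Noetherian \cite[Theorem 7.1.2]{SS}, and $\C$-submodules are $\OI$-submodules. This proves the first assertion.

The module $SM(s)$ is an extension of two finitely generated modules, so it is finitely presented. This is exactly the hypothesis under which \cite[Theorem 1.8]{GL1} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By definition, $v\in V_s$ lies in $U^{n+1}$ if and only if $\mu_sv\in U^n$. Therefore $U^n$ is the kernel of $\mu^n$. By Lemma \ref{relations}, Theorem \ref{oi}(2) applies to $V$. So $U^{T+1}=U^T$ for $T=T(d,r)$, and the chain is constant from then on.

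(2) Every module in $\PP$ has some type. By Lemma \ref{relations}, a $\C$-module therefore lies in $\PP$ if and only if $t_0$ and $t_1$ are finite. By Theorem \ref{oi}, this holds if and only if all $t_i$ are finite. Closure under extensions is now clear. Closure under $S$ holds because $S$ is exact and $SF(s)\cong F(s)\oplus F(s-1)$.

Consider a homomorphism between modules in $\PP$. Its image has finite $t_0$, so its cokernel has finite $t_0$ and $t_1$, and thus lies in $\PP$. The long exact sequences then show that all $t_i$ are finite for the image, and next for the kernel.

If all modules in $\PP$ have (P), then (C1)--(C3) hold trivially. For the converse we run the induction of \cite{GL1} on $\gd(V)$. Let $V\neq0$ have type $(d,r)$, and put $V^i=V/U^i$ and $T=T(d,r)$. There are exact sequences
\[
0\to V^{i+1}\to SV^i\to DV^i\to0,
\]
and all their terms lie in $\PP$ by the closure properties. Lemma \ref{cone}(2) gives $\gd(DV^i)<\gd(V)$, so every $DV^i$ has (P). By part (1), $KV^T=0$, so $V^T$ has (P) by (C2). If $V^{i+1}$ has (P), then $SV^i$ has (P) by (C3), and $V^i$ has (P) by (C1). After $T$ steps we reach $V^0=V$.
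\end{proof}

\begin{example}\label{nonnoeth}
Suppose that $k$ has ideals $0=\mathfrak a_0\subsetneq\mathfrak a_1\subsetneq\cdots$. Define a locally finite category by $\C(0,t)=k\OI(0,t)$ and, for $s\geqslant1$,
\[
\C(s,t)=k\OI(s,t)\oplus\bigoplus_{\alpha\in\OI(s,t)}(k/\mathfrak a_{t-\alpha(s)})\,\widehat\alpha.
\]
Extend the composition of $\OI$ by $\beta\widehat\alpha=\widehat{\beta\alpha}$ and $\widehat\beta\,\widehat\alpha=0$. Put $\widehat\beta\alpha=\widehat{\beta\alpha}$ if $\alpha$ has nonempty source and preserves the largest element, and $\widehat\beta\alpha=0$ otherwise. Extend $\sigma$ by $\iota(\widehat\alpha)=\widehat{\sigma\alpha}$, and take the morphisms $\mu_s$ of $\OI$.

Then \eqref{natural} holds. Each $\mu_{M(s)}$ is injective, since composing with $\mu_t$ does not change the last gap. For $s\geqslant1$, the module $DM(s)$ is spanned by the $\alpha$ and $\widehat\alpha$ with $\alpha(1)=1$, so it is generated in degree $s-1$. Also $DM(0)=0$. Thus $S$ is a generic shift functor.

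However, $DM(1)$ is the quotient of $M(0)^{\oplus2}$ by the submodule with values $0\oplus\mathfrak a_t$, and this submodule is not generated in finite degrees. Hence $\hd_1(DM(1))=\infty$, and so $SM(1)\notin\PP$.
\end{example}

For a function $\lambda$ on $\N$, write $\Delta\lambda(n)=\lambda(n+1)-\lambda(n)$. If each $V_n$ is free of finite rank $\lambda(n)$, then the complex in Lemma \ref{cone}(4) has Euler characteristic
\begin{equation}\label{euler}
\sum_{p=0}^n(-1)^{n-p}\binom np\lambda(p)=\Delta^n\lambda(0).
\end{equation}

\begin{proof}[Proof of Corollary \ref{growth}]
Put $\lambda(n)=\dim V_n$ and $T=T(d,r)$. By Theorem \ref{noeth}, the result \cite[Corollary 1.13]{GL1} applies. It says that $\lambda=q+\varepsilon$, where $q$ is a polynomial of degree at most $d$ and $\varepsilon$ has finite support.

By Lemma \ref{relations} and Theorem \ref{oi}, $H_i^{\OI}(V)_n=0$ unless $n-i\leqslant T-1$. So Lemma \ref{cone}(4) gives
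\[
|\Delta^n\lambda(0)|\leqslant\sum_{p\leqslant T-1}\binom np\lambda(p)=O(n^{T-1}).
\]
For $n>d$ we have $\Delta^n\lambda(0)=\Delta^n\varepsilon(0)$. If $\varepsilon\neq0$ and $p$ is the largest point of its support, then \eqref{euler} shows that $|\Delta^n\varepsilon(0)|$ is asymptotic to $|\varepsilon(p)|\binom np$. Hence $p\leqslant T-1$.
\end{proof}

\section{Castelnuovo-Mumford regularity}\label{cm}

Restriction to $\OI$ need not preserve free modules, so $H_i$ and $H_i^{\OI}$ can differ. The following comparison suffices for our purpose.

\begin{proposition}\label{compare}
Suppose that $\reg(SM(s))\leqslant s$ for all $s$. Let $X$ be a complex of $\C$-modules and $R\in\mathbb Z$. If $H_i^{\OI}(X)_n=0$ whenever $n>R+i$, then $H_i(X)_n=0$ whenever $n>R+i$. In particular, $\reg V\leqslant\reg_{\OI}V$ for every $\C$-module $V$.
\end{proposition}

\begin{proof}
By \eqref{ses}, $\reg(DM(s))\leqslant s$ for all $s$. We use induction on $n$, for all $X$, $R$ and $i$ at once. For $n=0$ both groups equal $h_i(X_0)$. Let $n\geqslant1$ and $n>R+i$. We may assume that $X$ is a complex of free $\C$-modules.

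Since $\C$ is directed, the summands $M(p)$ with $p\leqslant s$ form a subcomplex $X^{\leqslant s}$. Its successive quotients are
\[
X^s=X^{\leqslant s}/X^{\leqslant s-1}\cong M(s)\otimes_{\C(s,s)}E^s,\qquad E^s=(X/\m X)_s.
\]
Here $E^s$ is a complex of free $\C(s,s)$-modules with $h_q(E^s)=H_q(X)_s$.

Put $X'=X^{\leqslant n-1}$ and $X''=X/X'$. The complex $LX''$ vanishes in degrees $<n-1$, and it equals $E^n$ in degree $n-1$. By \eqref{bottom}, $H_i(LX'')_{n-1}=H_i(X)_n$. So there is an exact sequence
\[
H_i(LX)_{n-1}\to H_i(X)_n\to H_{i-1}(LX')_{n-1}.
\]
By Lemma \ref{cone}(1), $LX$ satisfies the hypothesis with $R-1$ in place of $R$. Hence the left term vanishes by induction.

For the right term, it suffices to show that $H_{i-1}(LX^s)_{n-1}=0$ for each $s\leqslant n-1$. By induction, $h_q(E^s)=0$ for $q<s-R$. So $E^s$ is homotopy equivalent to a complex $\widetilde E$ of projective modules that vanishes in homological degrees $q<s-R$. As $\mu$ is injective on free modules, there are quasi-isomorphisms
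\[
LX^s\simeq DX^s\simeq DM(s)\otimes_{\C(s,s)}\widetilde E.
\]
The $q$-th term on the right is zero or has regularity at most $s\leqslant R+q$. Since $n-1>R+(i-1)$, Lemma \ref{hyper} gives the required vanishing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regthm}]
By Lemma \ref{relations} and Theorem \ref{oi}, $\reg_{\OI}V\leqslant T(d,r)-1$. Now apply Proposition \ref{compare}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{oig}]
Free $\OI_G$-modules restrict to free $\OI$-modules, and restriction preserves $H_0$. So it preserves all $H_i$, and we may work over $\OI$.

Let $V'\subseteq V$ be the submodule generated in degrees $<r$, and put $V''=V/V'$. The map $H_0(V')\to H_0(V)$ is injective, so $H_1(V'')$ is a quotient of $H_1(V)$ and vanishes in degrees $>r$. It also vanishes in degrees $\leqslant r$, by Lemma \ref{cone}(4), because $V''_n=0$ for $n<r$. Thus $H_1(V'')=0$.

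An $\OI$-module presented in finite degrees with $H_1=0$ has $H_i=0$ for all $i\geqslant1$ \cite[Theorem 6]{GL3}. Hence $H_i(V)\cong H_i(V')$ for $i\geqslant1$. Since $t_0(V')\leqslant d<r=t_1(V')$, Theorem \ref{oi} gives the bound. For the last assertion, pull back the module of Theorem \ref{sharp} along the projection $\OI_G\to\OI$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{products}]
As in the previous proof, restriction from $\FI^m$ to $\OI^m$ preserves all $H_i$. So let $V$ be an $\OI^m$-module, and take $\B$ and $T$ as in Section \ref{enlarge}.

Write $V=F/W$, where $F$ is a direct sum of external products $F(j_1)\boxtimes\cdots\boxtimes F(j_m)$ with all $j_p\leqslant d$. Then $W$ is generated at objects $(s_1,\ldots,s_m)$ with all $s_p\leqslant r$. By Lemma \ref{full}, applied in each factor, $W$ is stable under $\B^{\otimes m}$. Hence $V$ has a resolution by direct sums of the modules $B(n_1)\boxtimes\cdots\boxtimes B(n_m)$.

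By Lemma \ref{regB} and \eqref{ses}, each $B(n)$ has a free resolution whose $i$-th term is generated in degrees $\leqslant T+1+i$. These resolutions split over $k$ in each degree, so their external product resolves $B(n_1)\boxtimes\cdots\boxtimes B(n_m)$. This module therefore has regularity at most $m(T+1)$. The argument of Lemma \ref{hyper} gives $\reg V\leqslant m(T+1)$.
\end{proof}

\section{A recursive construction}

We now prove Theorem \ref{sharp}. All modules and invariants in this section are over $\OI$.

\begin{lemma}\label{nonzero}
Let $e\geqslant1$ and $\tau\geqslant0$. For every $q\geqslant0$,
\[
H_q(P_{(e)})_{e+q}\neq0\qquad\text{and}\qquad H_q(N_{(\tau,\tau)})_{2\tau+2+q}\neq0.
\]
\end{lemma}

\begin{proof}
Let $(N,R)$ be $(P_{(e)},e)$ or $(N_{(\tau,\tau)},2\tau+2)$. Then $N$ vanishes in degrees $<R$, and $\reg N\leqslant R$ by Lemma \ref{regN}. For $n=R+q$, the complex $(L^nN)_0$ can therefore have homology only in homological degree $q$. It is a bounded complex of free $k$-modules of finite rank, so it suffices to show that its Euler characteristic \eqref{euler} is nonzero.

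Let $\lambda(p)$ be the rank of $N_p$. In the first case $\Delta\lambda$ is the indicator function of $\{e-1\}$, so $\Delta^n\lambda(0)=\pm\binom{n-1}{e-1}\neq0$. In the second case $\lambda(p)=\max\{p-2\tau-1,0\}$. Then $\Delta^2\lambda$ is the indicator function of $\{2\tau\}$, so $\Delta^n\lambda(0)=\pm\binom{n-2}{2\tau}\neq0$.
\end{proof}

For an $\OI$-module $V$, define modules $V^<$ and $V^>$ by
\[
V^<_n=\bigoplus_{z\in[n]}V_{z-1},\qquad V^>_n=\bigoplus_{z\in[n]}V_{n-z}.
\]
A morphism $\alpha$ sends the summand indexed by $z$ to the one indexed by $\alpha(z)$. It acts through its restriction to the elements smaller than $z$ in the first case, and larger than $z$ in the second. Both functors are exact, and both send $F(s)$ to $F(s+1)$. For $x\in V_0$, let $x_n\in V_n$ denote the image of $x$ under the unique morphism $[0]\to[n]$.

The idea is to take an element that dies in degree $\tau$, and to build a new element that dies exactly when some point has at least $\tau$ points on each side.

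\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $e=r-d\geqslant1$. By induction on $p\geqslant0$, we construct a module $V$ and an element $x\in V_0$ with the following properties, where $\tau=T(p,p+e)$.
\begin{itemize}
\item[(a)] $V$ has a finite presentation with generators in degrees $\leqslant p$ and relations in degrees $\leqslant p+e$.
\item[(b)] $x_n$ has zero annihilator in $k$ for $n<\tau$, and $x_n=0$ for $n\geqslant\tau$.
\item[(c)] $H_i(V)_{\tau-1+i}\neq0$ for all $i\geqslant2$.
\item[(d)] If $k$ is a field, then $\dim V_n$ agrees with a polynomial for $n\geqslant\tau$, and differs from it at $n=\tau-1$.
\end{itemize}
The case $p=d$ proves the theorem. Indeed, (b) gives $x\in U^T\setminus U^{T-1}$. Property (c), combined with Theorem \ref{oi}, gives the value of $\hd_i(V)$.

For $p=0$ we have $\tau=e$. Take $V=F(0)/P_{(e)}$ and $x=1$. Property (c) follows from Lemma \ref{nonzero}, and the others are immediate.

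Given $(V,x)$ for $p$, put $\tau'=2\tau+1=T(p+1,p+1+e)$ and $Y=F(0)\oplus V^<\oplus V^>$. Define a homomorphism $\psi:F(1)\to Y$ in degree $n$ by
\[
\psi(\{z\})=(1,\ x_{z-1},\ x_{n-z}),
\]
where the last two entries lie in the summands indexed by $z$. Let $V'$ be the cokernel of $\psi$, and let $x'$ be the class of $1\in F(0)_0$. Property (a) for $p+1$ holds for $Y$. It also holds for $V'$, which has one further relation in degree $1$.

By (b) for $V$, the last two components of $\psi(\sum_zc_z\{z\})$ vanish if and only if $c_z=0$ whenever $z-1<\tau$ or $n-z<\tau$. Equivalently, $\sum_zc_z\{z\}$ lies in $P_{(\tau,\tau)}$. The first component is $\sum_zc_z$. So the annihilator of $x'_n$ is $\partial_1(P_{(\tau,\tau)})_n$, which is $0$ for $n<\tau'$ and $k$ for $n\geqslant\tau'$. This proves (b). It also shows that
\begin{equation}\label{four}
0\to N_{(\tau,\tau)}\to F(1)\xrightarrow{\ \psi\ }Y\to V'\to0
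\end{equation}
is exact.

For (c), let $I$ be the image of $\psi$. Let $i\geqslant2$ and $n=\tau'-1+i$. Since $n\geqslant2$, all $H_q(F(1))_n$ vanish. Hence
\[
H_{i-1}(I)_n\cong H_{i-2}(N_{(\tau,\tau)})_n,
\]
and this is nonzero by Lemma \ref{nonzero}, because $n=2\tau+2+(i-2)$. Theorem \ref{oi} gives $\reg Y\leqslant\tau'-1$, so $H_{i-1}(Y)_n=0$. Therefore $H_i(V')_n$ maps onto $H_{i-1}(I)_n$, and is nonzero.

Finally, if $k$ is a field, then \eqref{four} gives
\[
\dim V'_n=\Bigl(1-n+2\sum_{s<n}\dim V_s\Bigr)+\max\{n-\tau',0\}.
\]
By (d) for $V$, the bracket agrees with a polynomial for $n\geqslant\tau$. The last term equals $n-\tau'$ for $n\geqslant\tau'$, but not for $n=\tau'-1$. Since $\tau'-1\geqslant\tau$, this proves (d).
\end{proof}

\end{document}
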